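\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Hub}{\mathrm{Hub}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\down}{^{\downarrow}}

\title{A Tight $(1.5+\eps)$-Approximation for Unsplittable Capacitated\\ Vehicle Routing on Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

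\begin{document}
\maketitle

\begin{abstract}
In the unsplittable capacitated vehicle routing problem (UCVRP), vehicles of capacity~1 leave a depot and serve terminals with demands in $(0,1]$. Each terminal must be served by one vehicle, and the total distance travelled is to be minimized. No ratio below 1.5 is possible unless $P=NP$, even on trees. Mathieu and Zhou reached the ratio $1.5+\eps$ on trees, and asked for optimal algorithms on graphs of bounded treewidth and in Euclidean space.

We give a randomized polynomial time $(1.5+\eps)$-approximation algorithm on graphs of bounded treewidth, with no restriction on the demands. On planar graphs, on graphs excluding a fixed minor, and in metrics of bounded doubling dimension, including Euclidean space of any fixed dimension, we obtain the same ratio in quasi-polynomial time.

The factor 1.5 comes from a single exchange argument that is valid in every metric. The rest of the algorithm loses only a factor $1+\eps$.
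\end{abstract}

\section{Introduction}

An instance of the \emph{unsplittable capacitated vehicle routing problem (UCVRP)} is a graph with edge lengths, a vertex called the \emph{depot}, and a set of \emph{terminals} with \emph{demands} in $(0,1]$. A solution is a collection of closed walks from the depot, called \emph{tours}. Every terminal is served by one tour, and every tour serves a total demand of at most~1. We look for a solution of minimum total length.

The problem contains bin packing, so it is NP-hard to approximate within a factor below 1.5, even on trees~\cite{GW81}. On trees, Labb\'e, Laporte, and Mercure~\cite{LLM91} gave a 2-approximation, and Mathieu and Zhou~\cite{MZ23} closed the gap with a $(1.5+\eps)$-approximation. Their argument depends on the fact that all tours crossing a piece of the tree follow the same path. They left open the design of optimal approximation algorithms for graphs of bounded treewidth and for Euclidean space.

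We settle the question for bounded treewidth. To our knowledge, the best ratio previously available for these graphs in polynomial time was the ratio 2.5 for general metrics~\cite{Wan26}.

\begin{theorem}\label{thm:main}
For every $\eps>0$ and every $t$, there is a randomized polynomial time algorithm that, with high probability, returns a $(1.5+\eps)$-approximate solution to the UCVRP on graphs of treewidth at most $t$. If $\eps$ is fixed and $t$ is not, the running time is $n^{(t\log n)^{O(1)}}$, where $n$ is the size of the input.
\end{theorem}

The second time bound can be combined with known embeddings.

\begin{corollary}\label{cor:main}
For every $\eps>0$, there is a randomized quasi-polynomial time $(1.5+\eps)$-approximation algorithm for the UCVRP on graphs excluding a fixed minor, and in metrics of bounded doubling dimension. This covers planar graphs and $\mathbb{R}^d$ for every fixed $d$.
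\end{corollary}

Bin packing is the case where all terminals lie at one point. Hence the ratio in Corollary~\ref{cor:main} is also best possible, unless NP has randomized quasi-polynomial time algorithms.

\subsection{Related Work}

\paragraph{Equal demands.}
Jayaprakash and Salavatipour~\cite{JS23} gave quasi-polynomial time approximation schemes for bounded treewidth and for doubling metrics. Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP23} extended them to minor-free graphs. Polynomial time schemes are known on trees~\cite{MZ22}, and on graphs of bounded treewidth when a tour serves a bounded number of terminals~\cite{CFKL20}. Very recently, Friggstad et al.~\cite{FGMRS26} announced a polynomial time approximation scheme for Euclidean vehicle routing.

\paragraph{Arbitrary demands.}
Grandoni, Mathieu, and Zhou~\cite{GMZ23} gave a $(2+\eps)$-approximation in the Euclidean plane. In general metrics, a sequence of improvements, including~\cite{BTV23,FMRS22,ZX26}, has led to the ratio 2.5 of Wang~\cite{Wan26}.

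\section{Overview of Techniques}

\subsection{Creating Slack (Section~\ref{sec:slack})}

We partition the graph into clusters of small diameter. If one tour serves all small terminals of a cluster, then the total demand of these terminals is known from the input, and we can handle it exactly. The other small terminals are \emph{soft}. The soft load of a tour is an arbitrary subset sum, and it can only be approximated. We therefore want every tour to have spare capacity \emph{proportional to its own soft load}.

Each tour gives up a few soft terminals at one place. Some other tour passes close to that place. We show that all these places can be visited at half the cost of the solution. Charging an additional tour to two existing ones is the idea behind the factor 1.5 in~\cite{MZ23}. There the two tours share edges. In our argument they only need to come close once, so it holds in every metric.

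\subsection{Using the Slack (Sections~\ref{sec:structure} and~\ref{sec:rounding})}

We cut the tours into short \emph{links}. Each link is attached to a nearby hub and carries a \emph{label}. The hubs are chosen by a weak coloring order, so that every vertex sees a bounded number of labels; see~\cite{BP25} for a related use of such orders in metrics. The algorithm only controls the \emph{average} load of the links with a given label. At the end, it permutes these links at random. The load of a tour is then concentrated, and the slack absorbs the deviation.

\subsection{Handling Many Scales (Section~\ref{sec:cert})}

A tour may be almost filled by one large terminal and still have to serve many tiny terminals on its way. On a tree, tours passing through the same busy region share their edges. Already in treewidth~2 they may follow many disjoint paths, and ignoring the tiny residual capacities then costs a factor~2. These capacities can take as many different orders of magnitude as there are tours.

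The adaptive rounding of~\cite{JS23} would keep $\Omega(\log n)$ thresholds of $\Omega(\log n)$ bits each, which gives quasi-polynomial time. We need only $O(\sqrt{\log n})$ thresholds of $O(\log\log n)$ bits each. Fewer thresholds suffice because the thresholds that a subproblem needs are passed down to its descendants, and are thinned out only once every $\Theta(\sqrt{\log n})$ levels. Fewer bits suffice because each subproblem has a short list of relevant scales that can be computed from the input.

\begin{remark}
The embeddings used for Corollary~\ref{cor:main} have polylogarithmic treewidth. We do not obtain polynomial time for these metrics, so the Euclidean part of the question in~\cite{MZ23} is answered here only in quasi-polynomial time.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Let $G$ be the graph, $r$ the depot, $w_v$ the demand of terminal $v$, and $\opt$ the optimal cost. A walk may pass through a terminal without serving it. Its \emph{load} is the total demand that it serves. We assume that $t\ge2$ and that $1/\eps$ is a large integer, and we prove the ratio $1.5+O(\eps)$. Unless stated otherwise, $O(\cdot)$ hides absolute constants.

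\subsection{Reduction to Bounded Distances}

The following reduction is standard; see~\cite{MZ22,GMZ23}. Terminals at distance 0 from $r$ are served for free. Group the others by the value of $\lfloor u+\eps\log_2\dist(r,v)\rfloor$, where $u$ is uniform in $[0,1)$.

Consider two consecutive terminals of an optimal tour, at distances $a\le b$ from $r$. They fall in different groups with probability at most $2\eps(b-a)/a$. Returning to the depot between them costs at most $2a$ more. So the optimal costs of the groups sum to at most $(1+4\eps)\opt$ in expectation. There are polynomially many possible groupings, and we try them all. After scaling, we may thus assume that
\[1\le\dist(r,v)\le\Delta:=2^{1/\eps}\qquad\text{for every terminal }v.\]

\begin{fact}\label{fact:cut}
Cutting a tour between two consecutive terminals increases the cost by at most $2\Delta$, and neither of the two new tours is longer than the old one. In particular, a closed walk from the depot with load $x$ can be cut into feasible tours at an extra cost of $O(\Delta x)$.
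\end{fact}

\subsection{Parameters and Decompositions}

We replace the terminals by leaves attached with edges of length 0. We then make the maximum degree at most 3 by splitting vertices along edges of length 0. This increases the treewidth by at most one~\cite{MS11}, and we keep the name $t$ for the new bound. Set
\[
D=\frac{8\Delta}{\eps},\qquad \delta=\frac{\eps}{D},\qquad \sigma=\frac{\delta}{4},\qquad k=\frac{4t^2D}{\eps^2},\qquad \omega=\frac{\sigma}{8k},
\]
\[
\beta=\frac{\eps^2\omega^2}{kD},\qquad \eta=\frac{\eps^2\beta}{kD},\qquad K=\frac{2D}{\eta},\qquad \upsilon=\frac{\omega}{6K},\qquad T=\frac1{\eps^2}.
\]
For fixed $\eps$, these numbers and their inverses are bounded by a polynomial in $t$.

We delete the edges longer than $2\Delta$, which no optimal solution uses, and subdivide the others so that \emph{every edge has length at most $\eta$}. From now on $n$ is the size in bits of the resulting instance, padded so that $n\ge1/\eta$.

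A terminal is \emph{big} if its demand exceeds $\delta$, and \emph{small} otherwise. A \emph{scale} is a number in $\{0\}\cup\{2^{-i}:0\le i\le n\}$. Let $\gamma_0$ be the largest scale that is at most $\beta$. A scale in $(0,\gamma_0]$ is \emph{tiny}.

\begin{lemma}[Abraham et al.~\cite{AGGNT19}]\label{lem:ldd}
For any $\rho>0$, one can sample in polynomial time a partition of the vertices of $G$ into connected subgraphs of diameter at most $\rho$, such that every edge of length $\ell$ joins two different parts with probability $O(t^2\ell/\rho)$.
\end{lemma}

The algorithm applies Lemma~\ref{lem:ldd} with $\rho=\eps$. We call the parts \emph{clusters}. Fix an optimal solution. With probability at least $1/2$,
\begin{equation}\label{eq:chi}
\text{the optimal solution traverses edges between clusters }O(t^2/\eps)\cdot\opt\text{ times.}
\end{equation}
We assume (\ref{eq:chi}) throughout the analysis.

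We also compute a binary tree decomposition of width $O(t)$ and depth $O(\log n)$~\cite{Bod89}, in time $2^{O(t)}\poly(n)$. We refine it in the usual way into a rooted tree $\T$ of the following form.
\begin{itemize}
\item The leaves of $\T$ are the vertices and the edges of $G$.
\item An internal node is either a \emph{join node}, with two children, or a \emph{glue node}, with one child.
\item Every vertex $v$ has five consecutive glue nodes. They lie above the leaf $v$ and above the leaves of the edges incident to $v$.
\end{itemize}
A node counts as lying below itself. The \emph{boundary} $\partial X$ of a node $X$ consists of the vertices $v$ such that $v$ or an edge incident to $v$ is below $X$, while the highest glue node of $v$ is not. The height of $\T$ is at most $L=O(t\log n)$, and every boundary has size at most $\tau=O(t)$.

\subsection{Rounding a Multiset}

Let $A$ and $B$ be multisets of $N$ numbers each. We write $A\succeq_\kappa B$ if there is a bijection between them such that all but at most $\kappa N$ of the pairs $(a,b)$ satisfy $a\ge b$.

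Given $\kappa\in(0,1)$, sort $A$ and cut it into consecutive groups of size $g=\max(1,\lfloor\kappa N\rfloor)$, the last one possibly smaller. Let $A\up$ and $A\down$ be obtained by replacing every element by the maximum, respectively the minimum, of its group. We call this \emph{rounding with precision $\kappa$}. A multiset that is constant on each group is \emph{$\kappa$-regular}. This is the linear grouping of~\cite{FL81}.

\begin{fact}\label{fact:round}
There are $O(1/\kappa)$ groups, and $A\down\succeq_\kappa A\up$. Consequently $A\down\succeq_\kappa A$ and $A\succeq_\kappa A\up$.
\end{fact}

\begin{proof}
If $g=1$, nothing changes. Otherwise, match the $(i+g)$-th element of $A\down$ with the $i$-th element of $A\up$. This leaves $g\le\kappa N$ pairs.
\end{proof}

\section{Creating Slack}\label{sec:slack}

This section uses only the triangle inequality, the bounded distances, and the diameter of the clusters.

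Let $S$ be a solution. A cluster is \emph{private} if it contains small terminals and one tour of $S$ serves all of them. A terminal is \emph{soft} if it is small and its cluster is not private. All other terminals are \emph{rigid}. The load of a tour is the sum of its \emph{rigid load} and its \emph{soft load}.

\begin{theorem}[Slack Theorem]\label{thm:slack}
Let $S$ be a solution whose tours have length at most $D$. There is a solution $S'$, obtained by removing some soft terminals from the tours of $S$ and serving them by new tours, such that:
\begin{enumerate}
\item every tour of $S'$ has length at most $D$;
\item every tour of $S'$ satisfies $(\text{rigid load})+(1+2\sigma)\cdot(\text{soft load})\le1$;
\item $\cost(S')\le(1.5+O(\eps))\cdot\cost(S)$.
\end{enumerate}
\end{theorem}

The factor 1.5 comes from the following lemma.

\begin{lemma}\label{lem:half}
Let $\mathcal A$ be a set of closed walks from $r$. Suppose that every $A\in\mathcal A$ has a point $x_A$ that also lies on another walk $p(A)\in\mathcal A$. Then some closed walk from $r$ visits all the points $x_A$ and has length at most $\cost(\mathcal A)/2$.
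\end{lemma}

\begin{proof}
We select parts of the walks at random, each with probability exactly $1/2$. The selected parts will always form closed walks from $r$ that together visit every $x_A$.

Consider a cycle $A_1,\dots,A_\ell$ of the map $p$, with $p(A_i)=A_{i+1}$ and indices modulo $\ell\ge2$. Write $x_i$ for $x_{A_i}$. The points $r$, $x_{i-1}$, and $x_i$ cut $A_i$ into three arcs: a \emph{middle} arc between $x_{i-1}$ and $x_i$, and two \emph{outer} arcs that join $r$ to these two points. So every $x_i$ is an end of two middle arcs and of two outer arcs.

With probability $1/2$, select the middle arc of $A_1$ only. Otherwise, select all the other middle arcs. Then, if $x_i$ is an end of $j$ selected middle arcs, select $2-j$ of its outer arcs uniformly at random. Since $j$ has expectation 1, every outer arc is selected with probability $1/2$. The selected middle arcs never form the whole cycle. Hence the selected arcs form closed walks from $r$, and they visit every $x_i$.

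Now consider the walks $B$ that are on no cycle of $p$, treating $p(B)$ before $B$. Fix a part of $p(B)$ that contains $x_B$: one of its three arcs if $p(B)$ is on a cycle, and all of $p(B)$ otherwise. Select $B$ if and only if this part is not selected. Then $B$ is selected with probability $1/2$, and $x_B$ is always visited.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Let $m$ be the number of nonempty tours of $S$. Each has length at least 2, so $m\le\cost(S)/2$. Let $\mathcal A$ be the set of tours with positive soft load.

Consider $A\in\mathcal A$, with soft load $s$. Its terminals lie on at most $2D/\eps$ subwalks of length at most $\eps$. One of these subwalks has soft load at least $s\eps/(2D)=2\sigma s$. Remove soft terminals of this subwalk from $A$ until the removed demand reaches $2\sigma s$. The removed demand is at most $2\delta$, and $A$ now satisfies Property~2.

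Let $x_A$ be one of the removed terminals. Its cluster is not private, so it contains a soft terminal of another tour $p(A)\in\mathcal A$. For the purpose of Lemma~\ref{lem:half}, extend $p(A)$ by a detour of length at most $2\eps$ to $x_A$. The lemma gives a closed walk of length at most $\cost(S)/2+\eps m$ through all the points $x_A$. With further detours of total length $2\eps m$, it serves all removed terminals.

The load of this walk is at most $2\delta m$. We cut it into tours of length at most $D$ and load at most $1/2$. This takes $O(\cost(S)/D+\delta m)$ cuts, which cost $O(\eps)\cdot\cost(S)$ by Fact~\ref{fact:cut}. The new tours serve only soft terminals, so they satisfy Property~2.
\end{proof}

\section{Structure Theorem}\label{sec:structure}

The algorithm searches for a \emph{plan}, which is a relaxed description of a solution. In a plan, a tour is a sequence of \emph{items}, whose loads are known exactly. Consecutive items are joined by two \emph{arms}. Each arm leaves one of the two items, and the two arms meet in between. An arm is a chain of short \emph{links}.

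\subsection{Plans}

\paragraph{Items.}
Consider a cluster and a list of at most $k$ pairs of its small terminals. Take walks of minimum total length that have these pairs as ends and together visit all small terminals of the cluster. Assign each of these terminals to one walk that visits it, and break all ties in a fixed way. We call the result the \emph{canonical walks} of the list. They can be computed in time $2^{\poly(k,t)}\poly(n)$ by the standard dynamic program that stores, for each walk, the degree parities and the connected components on the boundary.

An \emph{item} is one of the following:
\begin{itemize}
\item a canonical walk;
\item a big terminal, viewed as a walk of length 0;
\item a \emph{first item}, which is a shortest path from $r$ to some vertex, with load 0;
\item a \emph{last item}, which is a shortest path from some vertex to $r$, with load 0.
\end{itemize}

\paragraph{Links.}
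A \emph{counter} is a multiple of $\upsilon$ in $[0,2]$. Let $Q$ be the set of numbers in $[0,1]$ of the form $1-\sum_jy_j$, where there are at most $4k$ terms and each is the load of an item or the product of a counter and a scale. Note that $|Q|\le n^{\poly(k)}$.

A \emph{label} consists of:
\begin{itemize}
\item a vertex, called the \emph{anchor}, and a direction, \emph{inward} or \emph{outward};
\item a \emph{tag} $(i,\pm,q)$ with $1\le i\le k+1$ and $q\in Q$, and a \emph{stage} in $\{1,\dots,K\}$;
\item a scale;
\item an initial and a final counter, whose difference, the \emph{allowance}, lies in $[0,3\eta]$.
\end{itemize}
Informally, the tag says that the arm ends at the $i$-th meeting of its tour, where the remaining capacity is $q$. The counter measures, in units of the scale, the load that the arm may still serve.

A \emph{link} is a walk with a label. An inward link ends at its anchor, and an outward link starts there. A label or a link is \emph{floating} if it is inward and its scale is tiny.

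\paragraph{Junctions.}
Every end of a link belongs to exactly one \emph{junction}, located at that vertex. There are four kinds.
\begin{enumerate}
\item[(J1)] \emph{Item end.} An inward link of stage 1 starts at an end of an item. The junction specifies a scale $\gamma$, at least the scale of the link. We call $\gamma$ the \emph{supply} of the link. The \emph{budget} of the junction is $\gamma$ times the initial counter of the link.
\item[(J2)] \emph{Anchor relay.} An inward link ends and an outward link starts. They have the same anchor, tag, and stage, and the final counter of the first equals the initial counter of the second. The junction is a \emph{fault} if the second link has a larger scale than the first.
\item[(J3)] \emph{Free relay.} An outward link of scale $c$ ends, and an inward link starts. The second link has the same tag, the next stage, and scale at most $c$. Its \emph{supply} is $c$. The junction may serve a soft terminal at its vertex. From the end of the first link to the start of the second, the counter drops by at least the charge of this terminal (defined below), or by at least 0 if there is none.
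\item[(J4)] \emph{Meeting.} Two outward links end. They have tags $(i,+,q)$ and $(i,-,q')$, and final counters at least $\omega$. The junction is a \emph{fault} if $q<q'$.
\end{enumerate}
An \emph{arm} is a chain of links from an item end, through relays, to a meeting. Its tag is the common tag of its links, and its budget is the budget of its item end.

\begin{definition}[plan]\label{def:plan}
A \emph{plan} consists of items, links, junctions, and a connected subgraph $F$ containing $r$, called the \emph{backbone}, such that the following hold.
\begin{enumerate}
\item[(P1)] Some clusters are \emph{packed}, each with a list of at most $k$ pairs. The items are the canonical walks of these lists, the big terminals, and any number of first and last items. The small terminals of the other clusters are \emph{soft}.
\item[(P2)] A first item has one arm, at its end, with a tag $(1,+,q')$ and a budget $b'\le1-q'$. A last item has one arm, at its start, with a tag $(i,-,q)$ and a budget $b\le q$. In both cases the scale of the item end is the largest one that satisfies the inequality. Any other item, of load $w$, has an arm at its start with a tag $(i,-,q)$ and a budget $b$, and an arm at its end with a tag $(i+1,+,q')$ and a budget $b'$, such that
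\[q-b-w-b'\ge q'.\]
\item[(P3)] Every soft terminal $v$ is served once, by a link or by a free relay, and has a positive scale $c_v$ called its \emph{rate}. Its \emph{charge} is $w_v/c_v$, rounded up to a multiple of $n^{-2}$. At a free relay, the rate is the scale $c$ of (J3). On a link that is not floating, the rate is the scale of the link. On a floating link, the rate is any tiny scale.
\item[(P4)] A terminal served by a link has charge at most $2\eta$, and lies within distance $3\eta$ of the anchor. The \emph{charge of a link} is the total charge of its terminals. For every label, the average charge of its links is at most its allowance.
\item[(P5)] If a label has at least $T$ links, then its anchor is in $F$.
\end{enumerate}
The \emph{value} of the plan is
\[\val=(\text{length of items and links})+\eps\cdot(\text{number of first items})+\frac{\text{length}(F)+D\cdot(\text{number of faults})}{\eps}.\]
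\end{definition}

The indices in the tags increase along the items. So the items and the arms form closed walks from $r$, where an arm with sign $-$ is traversed backwards. Each of these walks contains one first item and at most $2k+2$ arms. Hence
\begin{equation}\label{eq:count}
\text{a plan has }O(k/\eps)\cdot\val\text{ arms and }O(kK/\eps)\cdot\val\text{ links.}
\end{equation}

Nothing in Definition~\ref{def:plan} relates the rates on a floating link to its supply. This will be the role of the certificates in Section~\ref{sec:cert}.

\subsection{Existence of a Good Plan}

Set $\eta'=\eps/(kK)\le\eta$ and $R=t^2D/(\eps\eta')$. Let $H$ be a graph of treewidth at most $t$ with at most $n$ vertices, and fix a linear order on its vertices. A vertex $Z'$ is \emph{weakly reachable} from $Z$ if some path of at most $R$ edges joins them and $Z'$ is its smallest vertex. There is an order in which every vertex weakly reaches at most
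\[h=\min\Big\{\tbinom{R+t}{t},\,O(t\log n)\Big\}\]
vertices. The first bound is due to Grohe et al.~\cite{GKRSS18}. The second holds because $H$ has treedepth $O(t\log n)$.

\begin{theorem}[Structure Theorem]\label{thm:structure}
There is a plan of value at most $(1.5+O(\eps))\cdot\opt$, with $n^{O(1)}$ links, such that:
\begin{enumerate}
\item every vertex lies on links of at most $\lambda=h^2(tD)^{O(1)}$ different labels;
\item every link traverses every edge at most twice;
\item every vertex that lies on at least $T/5$ links with a common label is in the backbone;
\item every floating link has a tiny scale, called its \emph{true scale}, that is at most its supply and is the rate of all its terminals.
\end{enumerate}
\end{theorem}

\begin{proof}
We modify the optimal solution in five steps.

\paragraph{Step 1: Items and scales.}
Cut the tours so that each has length at most $D$ and changes cluster at most $k/2$ times between consecutive terminals. By Fact~\ref{fact:cut} and (\ref{eq:chi}), this costs $O(\eps)\cdot\opt$. Call the result $S$. A \emph{run} is a maximal sequence of consecutive terminals of a tour that are small and lie in the same cluster. A tour has at most $k/2+1+2/\delta\le k$ runs and big terminals in total.

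Apply Theorem~\ref{thm:slack} to $S$. Pack every private cluster, using the ends of its runs as the list, and replace these runs by the canonical walks. They all belong to one tour. So the loads are unchanged and the lengths do not increase.

Give each tour the smallest scale $\gamma$ that is at least its soft load. Since $\gamma$ is at most twice the soft load,
\begin{equation}\label{eq:slack}
(\text{rigid load})+(\text{soft load})+\sigma\gamma\le1.
\end{equation}
Add to each tour a first and a last item of length 0. The walks between consecutive items are called \emph{gaps}. They serve only soft terminals.

\paragraph{Step 2: Hubs.}
By Lemma~\ref{lem:ldd}, there is a partition of the vertices into connected \emph{cells} of diameter at most $\eta'$ such that the tours traverse edges between cells $O(t^2/\eta')\cdot\opt$ times. Whenever a gap has traversed $R$ such edges, we end its tour at the current vertex with a last item, and start a new tour there with a first item. Each such operation costs at most $D$, so the total cost is $O(\eps)\cdot\opt$. The new tours inherit the scale $\gamma$, and (\ref{eq:slack}) still holds. There are now $O(\opt)$ tours, and $O(n)$ of them as well.

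Contracting the cells gives a graph $H$ of treewidth at most $t$, which we order as above. Choose a center in every cell. For a vertex $y$, let $\Hub(y)$ be the set of centers of the cells that are weakly reachable from the cell of $y$. Then $|\Hub(y)|\le h$.

The \emph{hub} of a gap, or of a part of a gap, is the center of the smallest cell that it meets. This hub belongs to $\Hub(y)$ for every vertex $y$ in a cell that the walk meets.

\paragraph{Step 3: Arms and links.}
Make every gap visit its hub, by a detour inside the cell of the hub. Cut it there into two arms, each directed away from its item.

Cut every arm greedily into \emph{stretches}. A stretch stops at the first vertex where its length reaches $\eta$, or where serving the terminal would raise its load above $\eta\gamma$. If the arm serves a terminal at this vertex, then the free relay serves it instead. The last stretch ends with the arm and may be trivial. A stretch has length at most $2\eta$ and load at most $\eta\gamma$. An arm has at most $(D+1)/\eta+1/\eta+1\le K$ stretches.

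Make every stretch visit its own hub, again inside a cell. Cut it there into an inward and an outward link, both anchored at this hub. The stage of the two links is the position of the stretch in the arm. The detours cost $O(kK\eta')=O(\eps)$ per tour.

If a link traverses an edge three times or more, remove two of the traversals. What remains can still be traversed as a walk with the same ends and the same vertices. This gives Property~2.

Compute all charges with the rate $\gamma$ of the tour. Round the charge of every link and of every relay up to a multiple of $\upsilon$. Choose the counters so that they drop by these amounts along the arm and end at $\omega$. The allowances are at most $\eta+1/n+\upsilon\le3\eta$.

Give the item ends the scale $\gamma$. An arm of load $s$ then has budget at most
\[s+(\omega+3K\upsilon+1/n)\gamma\le s+2\omega\gamma.\]
A tour has at most $4k$ arms and $8k\omega=\sigma$. So by (\ref{eq:slack}), the item loads and the budgets of a tour sum to at most~1. For the $i$-th gap of a tour, let $q\in Q$ be 1 minus the item loads and the budgets that precede its meeting.

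\paragraph{Step 4: Few tags and scales.}
Let $\kappa=\eps\eta'/D$. For every hub $u$ and index $i$, take the $i$-th gaps with hub $u$, and round the multiset of their values $q$ with precision $\kappa$. The first arm of a gap gets the tag $(i,+,q\down)$, and the second gets $(i,-,q\up)$. The inequalities of (P2) hold, since these roundings only relax them. By Fact~\ref{fact:round}, the arms can be paired into meetings so that at most a $\kappa$ fraction are faults.

If $\gamma$ is not tiny, all links of the arm get the scale $\gamma$. For the other arms, group the stretches by anchor, tag, stage, and value of the counter at the anchor. In each group, round the multiset of the scales $\gamma$ with precision $\kappa$. The inward link of a stretch gets the scale $\gamma\down$, and the outward link gets $\gamma\up$. Again the links can be paired into anchor relays so that at most a $\kappa$ fraction are faults.

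The free relays are valid because $\gamma\down\le\gamma\le\gamma\up$. A floating link has supply at least $\gamma$, and we let $\gamma$ be its true scale. All other rates are at least $\gamma$, so no charge has increased. At first and last items, we raise the scale of the item end as (P2) requires; this only increases supplies. The faults contribute $O(kK\kappa D/\eps)=O(\eps)$ per tour to the value.

Consider a link through a vertex $y$. Its anchor and the hub of its gap both belong to $\Hub(y)$. Given this hub, the index, and the sign, there are $O(1/\kappa)$ possible values of $q$. Given all other fields of the label, there are $O(1/\kappa+\log(1/\gamma_0))$ possible scales. This proves Property~1.

\paragraph{Step 5: Backbone.}
Links with a common label come from different tours of Step~3. So a vertex as in Property~3 is visited by at least $T/5$ of these tours. Every cut that separates it from $r$ is crossed at least $2T/5$ times. The cut relaxation of the Steiner tree problem has integrality gap at most~2~\cite{GW95}. Hence a tree of length $O(\opt/T)=O(\eps^2)\cdot\opt$ connects all these vertices to $r$. We take it as the backbone. Then (P5) holds as well.
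\end{proof}

\section{Certifying the Floating Links}\label{sec:cert}

We would like every rate on a floating link to be at most the supply of the link. Floating links with a common label can have many different supplies, too many for a dynamic program to remember. A certificate enforces the condition approximately, with few bits at every node of $\T$.

\subsection{Short Lists of Scales}

Fix an order of the small terminals by nonincreasing demand. Let $X$ be a node of $\T$, and consider the small terminals below $X$. For each such terminal $v$, let $\pi_X(v)$ be the nearest terminal that is below $X$, lies in the cluster of $v$, and precedes $v$. If there is none, let $\pi_X(v)=r$. The \emph{weight} of $v$ is $\dist(v,\pi_X(v))\le\Delta$.

\emph{Mark} the $\tau+1$ terminals of largest weight, and let $W_X$ be the total weight of the others. Set
\[N_0=\frac{\tau^3\lambda L\,(\log n+t^2D/\eps)}{\beta\eps}.\]
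Mark at most $N_0$ further terminals, so that any sequence of consecutive unmarked terminals has total weight at most $W_X/N_0$.

The list $\Lambda(X)$ consists of $2^{-n}$, $\gamma_0$, and the tiny scales that are within a factor $n^3$ of the demand of a marked terminal. It has $O((\tau+N_0)\log n)$ elements. For $y\in\Lambda(X)$, define
\[y^+=\begin{cases}y&\text{if $2y\in\Lambda(X)$ or $y=\gamma_0$,}\\ \text{the next larger element of $\Lambda(X)$}&\text{otherwise.}\end{cases}\]

\begin{fact}\label{fact:list}
The map $y\mapsto y^+$ is nondecreasing. If a tiny scale is rounded down to $y$ and up to $y'$ in $\Lambda(X)$, then $y'\le y^+$. If $y^+>y$, then no marked terminal has its demand in $[y/n^2,\,n^2y^+]$.
\end{fact}

\begin{proof}
The first two statements follow from the definition. If $y^+>y$, then none of the scales from $2y$ to $y^+/2$ is in the list. So no marked demand lies in $[2y/n^3,\,n^3y^+/2]$.
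\end{proof}

\begin{lemma}\label{lem:weights}
$\sum_XW_X=O\big(L(\log n+t^2D/\eps)\big)\cdot\opt$.
\end{lemma}

\begin{proof}
Fix $X$. Take the edges below $X$ that are used by the optimal solution and lie inside a cluster. Consider the connected components that they form, where an isolated terminal below $X$ also counts as a component.

The optimal solution connects every terminal to $r$. So every component contains $r$, or a vertex of $\partial X$, or an end of an edge of the optimal solution that is below $X$ and joins two clusters.

In a component, the first small terminal has weight at most $\Delta$. The weight of any other is at most its distance to the nearest earlier terminal of the component. By the analysis of the greedy online Steiner tree algorithm~\cite{IW91}, these distances sum to $O(\log n)$ times the length of the component.

We may ignore the first terminals of the at most $\tau+1$ components that meet $\partial X\cup\{r\}$, since $W_X$ omits the $\tau+1$ largest weights. Every edge is below at most $L+1$ nodes, and the claim follows from (\ref{eq:chi}).
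\end{proof}

\subsection{Certificates}

\paragraph{Fragments.}
We view a link as a sequence of \emph{steps}. It begins with a start step, continues with edge traversals and with one service step for each terminal it serves, and finishes with an end step. Each step belongs to a leaf of $\T$.

An \emph{assembly} of a plan builds its links from their steps, moving up in $\T$. At a leaf, the \emph{fragments} are the steps. At a join node, the fragments of both children are copied. At a glue node of $v$, some disjoint pairs of fragments are concatenated at $v$, and the others are copied. A fragment with both a start step and an end step is a complete link, and is not passed further up. Every other fragment at a node $X$ must have its loose ends in $\partial X$.

The \emph{type} of a fragment consists of its label, its first vertex, and its last vertex. The first vertex is replaced by the symbol \textsc{start} if the fragment contains the start step; such a fragment is \emph{rooted}. Similarly, the last vertex is replaced by \textsc{end} if it contains the end step.

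The \emph{rule} of a fragment at an internal node records from which child, and from which type or pair of types, it was obtained. There are $O(\tau^3)$ rules for each label. A rule that concatenates a rooted fragment with another one, necessarily unrooted, is a \emph{reading rule}.

\paragraph{Multisets.}
A node is a \emph{checkpoint} if its depth is a multiple of $\lceil\sqrt L\rceil$. Let $\kappa_X=\beta/\lceil\sqrt L\rceil$ if $X$ is a checkpoint, and $\kappa_X=\beta/L$ otherwise. This number depends only on the depth, and its sum over all depths is $O(\beta)$.

Consider a rule $\rho$ of a floating label at a node $X$, used $N$ times. A certificate gives it the following multisets, each with $N$ elements.
\begin{itemize}
\item Every rule has a $\kappa_X$-regular multiset $A_\rho$. It has at most $s=O(\tau^3\sqrt L/\beta)$ distinct values. Each value is 0 or belongs to $\Lambda(Y)$ for some ancestor $Y$ of $X$.
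\item A reading rule also has two $\beta$-regular multisets $B_\rho$ and $C_\rho$, with values in $\Lambda(X)$.
\end{itemize}
A rule \emph{passes} multisets to the types from which it is formed. A rule that is not a reading rule passes $A_\rho$ to each of its one or two parts. A reading rule passes $C_\rho$ to its unrooted part. To its rooted part it passes the elementwise maximum of $A_\rho$ and $B_\rho$, both taken in sorted order.

For a type $\theta$ at a node $X$, let $M(X,\theta)$ be the union of the multisets passed to $\theta$ by the parent of $X$. If $X$ is internal, let $A(X,\theta)$ be the union of the multisets $A_\rho$ of the rules that produce $\theta$ at $X$. Both have one element for each fragment of type $\theta$.

Informally, the number given to a rooted fragment is a lower bound on its supply. The number given to an unrooted fragment is an upper bound on its rates.

\begin{definition}[certificate]\label{def:cert}
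A \emph{certificate} for a plan is an assembly together with multisets as above, such that the following hold for all floating labels.
\begin{enumerate}
\item[(C1)] At an internal node $X$, every rooted incomplete type satisfies $A(X,\theta)\succeq_{\kappa_X}M(X,\theta)$, and every unrooted type satisfies $M(X,\theta)\succeq_{\kappa_X}A(X,\theta)$.
\item[(C2)] Every reading rule satisfies $\{y^+:y\in B_\rho\}\succeq_\beta C_\rho$.
\item[(C3)] At a leaf $X$, if $\theta$ is the type of a start step and $U$ is the multiset of the supplies of these steps, then $U\succeq_0M(X,\theta)$. If $\theta$ is the type of a service step, then the rate of the terminal is the only element of $M(X,\theta)$.
\item[(C4)] If a node has at least $T$ fragments of one unrooted type, then their first vertex is in the backbone.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
After increasing some rates, the plan of Theorem~\ref{thm:structure} has a certificate.
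\end{lemma}

\begin{proof}
The degrees are at most 3, and a link uses an edge at most twice. So at most ten ends of steps of a link lie at a given vertex $v$. Hence there are at most five places where consecutive steps of the link meet at $v$. We concatenate at the $j$-th such place in the $j$-th glue node of $v$. This is an assembly. At every node, at most five fragments of a link start at any one vertex, so Property~3 gives (C4).

We define the multisets from the root down, and maintain the following invariant.
\begin{quote}
The elements of $M(X,\theta)$ can be assigned to the fragments of type $\theta$ so that a rooted fragment gets at most the true scale of its link, and an unrooted fragment gets at least the true scale of its link.
\end{quote}
It holds at the root, which has no incomplete fragment.

At an internal node $X$, take such an assignment, and assign 0 to the complete links. For a rule $\rho$, round the numbers of its fragments with precision $\kappa_X$. Let $A_\rho$ be the result of rounding down if they are rooted, and of rounding up otherwise. Fact~\ref{fact:round}, summed over the rules that produce a type, gives (C1).

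For a reading rule, let $\Gamma$ be the multiset of the true scales of its fragments, and round it with precision $\beta$. Let $B_\rho$ be $\Gamma\down$ with its elements rounded down to $\Lambda(X)$. Let $C_\rho$ be $\Gamma\up$ with its elements rounded up to $\Lambda(X)$. Facts~\ref{fact:round} and~\ref{fact:list} give (C2). In sorted order, $A_\rho$ and $B_\rho$ are both elementwise at most $\Gamma$, and $C_\rho$ is elementwise at least $\Gamma$. So the invariant holds at the children of $X$.

At the leaves, the invariant gives the first part of (C3), since true scales are at most supplies. We use the second part of (C3) to define the new rates. They are tiny and at least the true scales, so no charge increases and the plan remains valid.

It remains to count distinct values, for a fixed label. Every value of $A_\rho$ is 0 or occurs in some $M(X,\theta)$. The reading rules at a node add $O(\tau^3/\beta)$ new values. A checkpoint passes down only $O(\tau^3\sqrt L/\beta)$ values in total, by regularity. There are at most $\lceil\sqrt L\rceil$ levels between consecutive checkpoints. So the bound $s$ holds everywhere.
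\end{proof}

\section{From a Certified Plan to Tours}\label{sec:rounding}

\begin{theorem}\label{thm:rounding}
Given a plan of value $\val$ with a certificate, one can compute in polynomial time a random feasible solution of expected cost at most $(1+O(\eps))\cdot\val+O(\eps)\cdot\opt$.
\end{theorem}

\subsection{Construction}

Some terminals will be moved to an \emph{auxiliary walk}. It consists of the backbone, traversed twice, and of closed walks attached to the backbone. Only terminals of floating links will be moved there.

\paragraph{Step 1: Reassembling the floating links.}
We rebuild the floating links from the leaves up. We use every rule as many times as before, but we choose which fragments to concatenate. Start steps and end steps stay in their junctions. The result is therefore a plan with the same value.

Every fragment at a node $X$ gets an element of $M(X,\theta)$ as its \emph{number}. At a leaf, we assign the numbers according to (C3). At an internal node $X$, each rule takes from the children fragments whose numbers form the multisets that it passed down. We proceed as follows.
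\begin{itemize}
\item A copied fragment keeps its number.
\item For a concatenation of unrooted fragments, we pair fragments with equal numbers, and the result keeps this number.
\item For a reading rule, every rooted part has a number $\max(a,y)$ with $a\in A_\rho$ and $y\in B_\rho$. We pair the rooted parts with the unrooted parts by the bijection of (C2). The result gets the number $a$. The unrooted part is \emph{exceptional} if its number exceeds $y^+$.
\end{itemize}
The fragments of type $\theta$ now carry the numbers $A(X,\theta)$. We replace these by $M(X,\theta)$, using the bijection of (C1). A rooted fragment is \emph{exceptional} if its number increases, and an unrooted one is \emph{exceptional} if its number decreases.

An exceptional unrooted fragment is \emph{detached}. In its link, we replace it by a shortest path between its ends, serving no terminal. We close the fragment itself with another such path, and add it to the auxiliary walk. Exceptions occur only among at least $1/\beta\ge T$ fragments of one type. So by (C4), the fragment starts on the backbone.

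A link with an exceptional rooted fragment is \emph{flagged}. Its label has at least $T$ links, so its anchor is on the backbone by (P5).

\paragraph{Step 2: Bounding the charge of every link.}
A link is \emph{dense} if its charge exceeds $\beta$. If a label with $N$ links has a dense link, then $3\eta N>\beta$ by (P4). So $N\ge T$, and the anchor is on the backbone.

From every dense or flagged link, cut out the part between the first and the last terminal that it serves, and replace this part by a shortest path. By (P4), the path has length at most $6\eta$.
\begin{itemize}
\item If the link is floating, join both ends of the removed part to the anchor, and add it to the auxiliary walk.
\item Otherwise, cut the removed part into \emph{lumps} of charge at most $\beta$, all but the last of charge more than $\beta/2$. Join both ends of each lump to the anchor. A label with $N$ links produces at most $3\cdot3\eta N/\beta\le N$ lumps. We insert them, at the anchor, into distinct links with this label.
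\end{itemize}
Now every link has charge at most $2\beta$. The average charge of a label is still at most its allowance.

\paragraph{Step 3: Permuting the links.}
Every link has one end in an anchor relay. Independently for every label, we permute these ends of its links uniformly at random. The other ends stay in their junctions. The conditions on an anchor relay involve only labels. So all junctions remain valid, and the number of faults does not change.

\paragraph{Step 4: Moving terminals to much larger ones.}
Consider every node $X$, every reading rule $\rho$ at $X$, and every value $y\in B_\rho$ with $y^+>y$. We declare \emph{displaced} every terminal that is below $X$, was served by a floating link in the given plan, and has demand in $(y/n^2,\,y^+]$. We also \emph{buy} the connection from $v$ to $\pi_X(v)$ for every soft terminal $v$ below $X$ with demand in $(y/n^2,\,n^2y^+]$.

Starting from a displaced terminal $v$ and following $\pi_X$, we stay in the cluster of $v$ until we reach $r$. So the bought connections lead from $v$ either to $r$, or to a soft terminal of demand at least $n^2w_v$.

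Consider a connected component of the bought connections. If it contains $r$, the auxiliary walk traverses it twice and serves its displaced terminals. Otherwise, we call its terminal of largest demand its \emph{host}. The host is not displaced, and its demand is at least $n^2$ times that of any displaced terminal in the component. The walk that serves the host traverses the component twice and serves these terminals.

\paragraph{Step 5: Cutting.}
The items and the arms form closed walks from $r$. We cut each of them whose load exceeds 1, and also the auxiliary walk, into feasible tours by Fact~\ref{fact:cut}.

\subsection{Analysis of the Loads}

\begin{lemma}\label{lem:honest}
After Step~1, let $v$ be a terminal served by a floating link that is not flagged and has supply $c$. Then $c_v\le c$, or $w_v\le c/n^2$, or $v$ is displaced.
\end{lemma}

\begin{proof}
We show two statements by induction from the leaves.
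\begin{itemize}
\item In an unrooted fragment, every rate is at most the number of the fragment.
\item In a rooted fragment that has not been exceptional so far, the number is at most the supply, and all terminals satisfy the lemma.
\end{itemize}
Both hold at the leaves by (C3). They are preserved by the replacement in (C1), since a detached fragment leaves no terminal behind. They are clearly preserved by all rules other than reading rules.

For a reading rule, the supply $c$ is at least $\max(a,y)$. In particular, the new number $a$ is at most $c$. Let $v$ be a terminal of the unrooted part, and assume that this part is not detached. Then $c_v\le y^+$. If $y^+=y$, this gives $c_v\le c$. Otherwise, (P4) gives $w_v\le c_v\le y^+$. So either $w_v\le y/n^2\le c/n^2$, or $v$ is displaced.
\end{proof}

After Step~3, the \emph{deviation} of a link is its charge minus the average charge of its label. Let $\xi$ denote the sum of the deviations of the links of an arm.

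\begin{lemma}\label{lem:variance}
The expected sum of $\xi^2$ over all arms is $O(\beta)$ times the number of arms.
\end{lemma}

\begin{proof}
Write $\xi=\xi_{\rm out}+\xi_{\rm in}$, separating the outward and the inward links.

Fix an item end and follow its arm. The anchor relay at which the outward link of stage $j$ starts is determined by the permutations of the inward labels of stage at most $j$ and of the outward labels of stage less than $j$. Given these permutations, that link is uniformly random among the links of its label. So its deviation has mean 0. Charges lie in $[0,2\beta]$, so its variance is at most $2\beta$ times the allowance.

Thus $\xi_{\rm out}$ is a sum of martingale differences. The allowances along an arm sum to at most~2. Hence $\mathbb E[\xi_{\rm out}^2]\le4\beta$.

For the inward links, fix instead one side of a meeting, and follow its arm backwards. The same argument, with the order of the stages reversed, gives $\mathbb E[\xi_{\rm in}^2]\le4\beta$. Summing over item ends and summing over sides of meetings both count every arm once. The lemma follows from $\xi^2\le2\xi_{\rm out}^2+2\xi_{\rm in}^2$.
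\end{proof}

An arm is \emph{bad} if one of its relays is a fault, or if $\xi>\omega/2$. Otherwise it is \emph{good}.

\begin{lemma}\label{lem:arm}
After Step~4, the load of a good arm is at most its budget. The load of any arm is at most $3+\max(\xi,0)$.
\end{lemma}

\begin{proof}
Let $z\le2$ be the initial counter of the arm, and let $\gamma$ be the scale of its item end. The final counter is at least $\omega$. So before Step~4, the terminals of the arm have total charge at most $z-\omega+\xi$. All rates are at most 1, and Step~4 adds a load of at most $1/n$. This proves the second claim.

On a good arm, the scales never increase. So all scales and supplies on the arm are at most $\gamma$. By (P3) and Lemma~\ref{lem:honest}, every terminal that stays on the arm has demand at most $\gamma$ times its charge, or at most $\gamma/n^2$. In particular, a host on the arm has demand at most $2\gamma$. So the displaced terminals added to the arm have total demand at most $2\gamma/n$. The load is at most $\gamma(z-\omega/2+3/n)\le\gamma z$.
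\end{proof}

\subsection{Analysis of the Cost}

We now bound the extra cost of each step, which proves Theorem~\ref{thm:rounding}. The backbone itself adds $2\cdot\text{length}(F)\le2\eps\cdot\val$.

\paragraph{Step 1.}
Detaching a fragment costs twice the distance between its ends. This distance is the same for all fragments of its type, and it is at most the length of each of them, measured before any detachment. At a node $X$, condition (C1) therefore costs at most $2\kappa_X$ times the length of the fragments at $X$. Nodes of equal depth have disjoint sets of steps, so the total is $O(\beta)\cdot\val$.

Similarly, a reading rule costs at most $2\beta$ times the length of its unrooted parts. A step belongs to such a part at most once, because it is in a rooted fragment from then on. The total is again $O(\beta)\cdot\val$.

\paragraph{Step 2.}
At each depth, a link has at most one rooted fragment. So an $O(\beta)$ fraction of the links are flagged. The number of dense links and of lumps is $O(\eta/\beta)$ times the number of links. Each of these objects costs $O(\eta)$. By (\ref{eq:count}), the total is
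\[O\big((\beta+\eta/\beta)\cdot\eta kK/\eps\big)\cdot\val=O\big((\beta+\eta/\beta)\cdot kD/\eps\big)\cdot\val=O(\eps)\cdot\val.\]

\paragraph{Step 4.}
By Fact~\ref{fact:list}, the connections bought for one value $y$ at a node $X$ come from a sequence of consecutive unmarked terminals. Their length is at most $W_X/N_0$. Different values $y$ at $X$ give at most $|\Lambda(X)|$ such sequences, but far fewer are used. Indeed, we only consider certified plans with at most $\tau\lambda$ labels on the incomplete fragments of any node (see Section~\ref{sec:dp}), and we take this bound as part of the hypothesis of Theorem~\ref{thm:rounding}. Each label has $O(\tau^2)$ reading rules, and each $B_\rho$ has $O(1/\beta)$ values. So $O(\tau^3\lambda/\beta)$ values $y$ are used at $X$. By Lemma~\ref{lem:weights} and the choice of $N_0$, the total cost is $O(\eps)\cdot\opt$.

\paragraph{Step 5.}
The auxiliary walk serves only terminals of floating links, whose rates are at most $\gamma_0\le\beta$. The total charge of all links is at most twice the number of arms. By (\ref{eq:count}), the load of the auxiliary walk is $O(\beta k/\eps)\cdot\val$. Cutting it costs $O(\eps)\cdot\val$.

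Consider any other closed walk. Add the inequalities of (P2) along it. They show that its item loads and its budgets sum to at most 1 plus its number of faulty meetings. By Lemma~\ref{lem:arm}, its load is at most $1+x$, where
\[x=(\text{number of faulty meetings})+\sum_{\text{bad arms}}\big(3+\max(\xi,0)\big).\]
Either $x=0$ and the walk is feasible, or $x\ge1$ and cutting the walk costs $O(\Delta x)$.

A bad arm with $\xi\le\omega/2$ contains a fault and contributes at most 4 to $x$. An arm with $\xi>\omega/2$ contributes $O(\xi^2/\omega^2)$. By Lemma~\ref{lem:variance} and (\ref{eq:count}), the expected cost of all the cuts is
\[O(\Delta)\cdot\Big(\text{number of faults}+\frac{\beta k}{\omega^2\eps}\cdot\val\Big)=O(\eps)\cdot\val.\]
This completes the proof of Theorem~\ref{thm:rounding}.

\section{Dynamic Program}\label{sec:dp}

A label is \emph{active} at a node if the node has an incomplete fragment with this label. We call a certified plan \emph{narrow} if at most $\tau\lambda$ labels are active at every node, at most $\lambda$ are active at every vertex leaf, and the numbers of links and fragments obey the polynomial bound of Theorem~\ref{thm:structure}.

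An incomplete fragment at $X$ has an end in $\partial X$. So the certified plan of Lemma~\ref{lem:cert} is narrow, by Property~1 of Theorem~\ref{thm:structure}.

\begin{theorem}\label{thm:dp}
A narrow certified plan of value at most $(1.5+O(\eps))\cdot\opt$ can be computed in polynomial time when $\eps$ and $t$ are fixed, and in time $n^{(t\log n)^{O(1)}}$ when only $\eps$ is fixed.
\end{theorem}

\subsection{Configurations}

A \emph{configuration} at a node $X$ specifies:
\begin{enumerate}
\item for every vertex of $\partial X$, whether its cluster is packed and, if so, the list of pairs and the labels and scales at the item ends of its canonical walks;
\item which vertices of $\partial X$ are in the backbone, and how they are connected below $X$;
\item the active labels and, for each of them, the number of fragments of each type, the number of start steps below $X$, and the total charge of the service steps below $X$;
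\item if $X$ is internal, the number of uses of each rule and its multisets $A_\rho,B_\rho,C_\rho$; if $X$ is a leaf, the multisets passed to it.
\end{enumerate}
For each configuration, we compute the smallest contribution of the leaves below $X$ to the value of the plan.

\paragraph{Leaves.}
At an edge leaf, we choose the number of traversals in each direction for each label, and whether the edge is in the backbone. If the edge lies inside a cluster, its two ends must agree on the data of that cluster. Clusters are connected, so these data are consistent over the whole cluster. We count the length of the canonical walks at one fixed vertex of the cluster.

At a vertex leaf $v$, we choose at most $\lambda$ labels. For each label or pair of labels, we choose the number of junctions of each kind. The item ends of canonical walks are prescribed by the data of the cluster. At a first or last item, the scale is determined by the label. If $v$ is a terminal, we also choose how it is served. The conditions (J1)--(J4), (P2), (P3), (P5), (C3), and the conditions of (P4) on single terminals are all checked here. For (P5), note that every link of a label has a step at the leaf of its anchor.

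\paragraph{Internal nodes.}
We try all configurations of the node and of its children. We check that the numbers of fragments agree with the rules, and that the data of the clusters and of the backbone are consistent. The configuration of the parent determines the multisets $M$ of its children. So (C1) and (C2) can be checked by sorting, and (C4) is immediate.

When the last incomplete fragments of a label are completed, we check the average charge in (P4) and forget the label. If this happens at several nodes for one label, the bound also holds for the union of the links. In the plan of Lemma~\ref{lem:cert} it happens only once, since all links of the label have a step at the leaf of the anchor.

Thus every run of the dynamic program yields a narrow certified plan, and the plan of Lemma~\ref{lem:cert} is one of its runs.

\subsection{Running Time}

There are $n^{\poly(k)}$ labels and $n^{\poly(k)}$ choices for the data of a cluster. Total charges are multiples of $n^{-2}$. So Parts~1 to~3 of a configuration, the numbers of uses of the rules, and the choices at a leaf have $n^{\poly(k,\tau,\lambda)}$ possibilities.

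Part~4 involves $\poly(\tau,\lambda)$ regular multisets. Given its size, each is determined by at most $s$ values, and by the groups at which the value changes. The values come from the lists of at most $L+1$ nodes, and there are $O(L/\beta)$ groups. So each multiset has at most
\[\big(L\,(\tau+N_0)\log n\,/\beta\big)^{O(s)}\]
possibilities.

If $\eps$ and $t$ are fixed, then $h$, $k$, $\tau$, and $\lambda$ are constants. Moreover $N_0=O_{\eps,t}(\log^2n)$ and $s=O_{\eps,t}(\sqrt{\log n})$. The last bound is then $2^{O_{\eps,t}(\sqrt{\log n}\,\log\log n)}=n^{o(1)}$, and the running time is polynomial. If only $\eps$ is fixed, we use $h=O(t\log n)$. All exponents are then polynomial in $t\log n$. This proves Theorem~\ref{thm:dp}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm samples the clusters, runs the dynamic program, and applies Theorem~\ref{thm:rounding} to the narrow certified plan that it finds. With probability at least $1/2$, condition (\ref{eq:chi}) holds, and then the expected cost is $(1.5+O(\eps))\cdot\opt$. By Markov's inequality, one run is within a further factor $1+\eps$ of this bound with probability $\Omega(\eps)$. We repeat the algorithm and keep the best solution.
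\end{proof}

\section{Minor-Free Graphs and Doubling Metrics}

We use the following embeddings. The \emph{spread} of a metric is the ratio of its largest distance to its smallest positive distance.

\begin{theorem}[\cite{CLPP23} for minor-free graphs, \cite{Tal04} for doubling metrics]\label{thm:embed}
Fix $\eps>0$, and fix an excluded minor or a bound on the doubling dimension. Given such a metric with $n$ points and spread $n^{O(1)}$, one can compute a random embedding into a graph of treewidth $(\log n)^{O(1)}$, in at most quasi-polynomial time. No distance decreases, and every distance increases by a factor of at most $1+\eps$ in expectation.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The reduction to bounded distances is valid in every metric. After it, $\opt\ge2$, and an optimal solution consists of at most $2n$ shortest paths between terminals and the depot.

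In a minor-free graph, we delete the edges longer than $2\Delta$, keep the component of the depot, and add $\eps/n^2$ to every edge length. In a doubling metric, we keep only the terminals and the depot, and move them to an $(\eps/n)$-net. In both cases the spread becomes $n^{O(1)}$, and the error is $O(\eps)\cdot\opt$.

We apply Theorem~\ref{thm:embed}. The expected optimal cost in the host graph is at most $(1+O(\eps))\cdot\opt$. Theorem~\ref{thm:main} runs on the host graph in quasi-polynomial time. Visiting the terminals of each tour in the same order in the original metric does not increase the cost. As before, repetition gives the bound with high probability.
\end{proof}

\end{document}
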